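# A short proof of the Bailleul–Norris estimates for diffusions on incomplete sub-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Norris proved sharp small-time upper bounds for hitting probabilities, and for the heat kernel through a closed set, on incomplete sub-Riemannian manifolds. We derive their theorem in full from the qualitative form of Hörmander's theorem, Taylor's formula and one energy inequality. No volume estimate, Poincaré inequality, Moser iteration or earlier heat kernel bound is used. The argument gives the same bounds for all mixed derivatives. We also prove their two applications, Varadhan's formula and the concentration of bridges, without using Léandre's estimates.

## 1. Introduction

### Setting and statements

Let $M$ be a connected smooth manifold of dimension $N$ with a smooth positive measure $\nu$. Let $X_1,\dots,X_m$ be smooth vector fields which, with their iterated brackets, span every tangent space. Put $a=\sum_i X_i\otimes X_i$, fix a smooth 1-form $\beta$, and let
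$$Lf=\tfrac12\operatorname{div}(a\nabla f)+a(\beta,\nabla f).\tag{1}$$
The divergence and the formal adjoint $L^*$ are taken with respect to $\nu$. The *sector condition* is
$$\sup_M a(\beta,\beta)<\infty.\tag{S}$$

The energy $I(\gamma)$ of a path $\gamma:[0,1]\to M$ is the infimum of $\int_0^1|c|^2$ over controls $c$ with $\dot\gamma=\sum_i c_iX_i(\gamma)$. It is infinite if $\gamma$ is not absolutely continuous or has no control. Let $\Omega^{x,y}$ be the space of continuous paths from $x$ to $y$, and let $d(x,y)^2=\inf_{\Omega^{x,y}}I$. By the Chow–Rashevskii theorem, $d$ is a metric inducing the topology of $M$. It need not be complete. Write $B(x,r)$ for its open balls and, for closed $A\subset M$, set
$$d(x,A,y)=\inf_{z\in A}\big(d(x,z)+d(z,y)\big),\qquad d(x,\infty)=\sup_{U}d(x,M\setminus U),$$
where $U$ ranges over relatively compact open sets.

Let $\xi$ be the diffusion generated by $L$, killed at its explosion time, and let $p(t,x,y)$ be its transition density with respect to $\nu$. For open $U$, let $p_U$ be the density of $\xi$ killed on leaving $U$. Given a closed set $A$, put $D=M\setminus A$ and $T=\inf\{t:\xi_t\in A\}$. The *heat kernel through $A$* is
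$$q(t,x,y)=p(t,x,A,y)=p(t,x,y)-p_D(t,x,y).$$
When $D$ is relatively compact, the *hitting probability* is
$$h(t,x)=\mathbb P_x(T\le t)=1-\int_Dp_D(t,x,y)\,\nu(dy).$$

**Theorem 1.** *Let $A\subset M$ be closed. The following bounds hold uniformly for $x,y$ in compact subsets of $D$.*

*(a) If $D$ is relatively compact, then*
$$\limsup_{t\to0}t\log h(t,x)\le-\tfrac12d(x,A)^2,\tag{2}$$
$$\limsup_{t\to0}t\log q(t,x,y)\le-\tfrac12\big(d(x,A)+d(y,A)\big)^2.\tag{3}$$

*(b) If (S) holds, then*
$$\limsup_{t\to0}t\log q(t,x,y)\le-\tfrac12d(x,A,y)^2.\tag{4}$$

*The same bounds hold for the absolute value of every partial derivative of $h$ and $q$ in $t,x,y$, in local coordinates.*

Apart from the last sentence, this is the main theorem of Bailleul and Norris [BN, Theorem 1.1]. They deduce from it the next two results [BN, Theorems 1.2 and 1.3].

**Theorem 2.** *As $t\to0$, we have $t\log p(t,x,y)\to-\frac12d(x,y)^2$ uniformly on compact subsets of*
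$$\Sigma=\{(x,y):d(x,y)\le d(x,\infty)+d(y,\infty)\}.$$
*Under (S), the convergence is uniform on compact subsets of $M\times M$.*

Let $\mu_t^{x,y}$ be the law on $\Omega^{x,y}$ of the bridge of $\xi$ of duration $t$, rescaled to $[0,1]$. A minimizer $\gamma$ of $I$ on $\Omega^{x,y}$ is *strongly minimal* if there are $\delta>0$ and a relatively compact open set $U$ such that $I(\omega)\ge I(\gamma)+\delta$ for every $\omega\in\Omega^{x,y}$ that leaves $U$.

**Theorem 3.** *Suppose that $I$ has a unique minimizer $\gamma$ on $\Omega^{x,y}$. Suppose either that $d(x,y)<d(x,\infty)+d(y,\infty)$, or that (S) holds and $\gamma$ is strongly minimal. Then $\mu_t^{x,y}\to\delta_\gamma$ weakly as $t\to0$.*

### Previous work

The limit in Theorem 2 is due to Varadhan [Va] for uniformly elliptic operators on $\mathbb R^N$. Léandre [L1, L2] proved it by Malliavin calculus for bracket-generating vector fields on $\mathbb R^N$ that are bounded with all their derivatives. Azencott [Az] and Hsu [Hs] treated incomplete Riemannian manifolds and showed that some condition is needed. The condition defining $\Sigma$ is Hsu's.

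The only earlier proof of (2)–(4) in this generality that we know is that of [BN]. Building on Léandre's estimates and on [BN], Neel and Sacchelli [NS1, NS2] obtained exponential localization of $y$-derivatives of the heat kernel. Under the strict form of Hsu's condition they also allow drifts not of the form (1). They note in [NS2] that the corresponding question for $x$-derivatives is unclear without symmetry.

### What is new

The proof is new, and so, as far as we know, is the last sentence of Theorem 1.

The proof in [BN] passes from $L^2$ bounds to pointwise bounds by a mean-value inequality on sub-Riemannian balls that shrink with $t$. This requires the fine geometry of small balls. We use instead the fact that $h$ and $q$, unlike $p$, are **smooth across $t=0$**. For such functions, Taylor's formula shows that exponential smallness in $L^2$ implies pointwise smallness at the same rate. The other steps simplify as follows.

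| Ingredient of [BN] | Replacement |
|---|---|
| Nagel–Stein–Wainger volume estimates, Jerison's Poincaré inequality, non-symmetric Moser iteration | Hypoellipticity and Taylor's formula (Lemmas 4 and 5) |
| Dual formula for $d$, through a global Riemannian approximation | Weights built directly from $d$ (Lemma 6) |
| Heat kernel on two copies of $M$ glued along $A$ | A weight that vanishes near $A$ |
| Excursion decomposition and Hsu's convolution lemma, for (3) | One inequality, applied in $x$ and then in $y$ |

Hypoellipticity is already needed to know that $p$ is smooth. The proof of Theorem 1 occupies Sections 2 and 3. Sections 4 and 5 prove Theorems 2 and 3. We neither use nor recover the intermediate bounds with explicit volume prefactors in [BN, Section 5].

Several ideas are borrowed. Lemma 4 is the argument behind the "hypoelliptic Kac principle" of Colin de Verdière, Hillairet and Trélat [CHT], where it gives $q=O(t^\infty)$. Lemma 5 rests on a classical interpolation inequality of Landau–Kolmogorov type. Lemma 6 is a form of the Gaffney–Davies estimate [Ga, Da], and its first step is a known property of $d$-Lipschitz functions [GN]. The use of two weights that agree on $A$ comes from [No, BN]. The lower bound in Section 4 uses the regular controls and Cameron–Martin shifts of [L2, BL]. We prove each of these in the form needed.

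### Standard facts used

**(H) Hörmander's theorem** [Hö]. Let $P=\sum_{j\ge1}Y_j^2+Y_0+c$ have smooth real coefficients, and suppose that $Y_0,Y_1,\dots$ and their brackets span every tangent space. Then every distribution $u$ with $Pu=0$ is smooth.

**(K) Kolmogorov's equations.** For open $U$, the kernel $p_U$ is smooth for $t>0$ and is a fundamental solution. Extend it by zero to $t\le0$. It is then locally integrable on $\mathbb R\times U\times U$, since $\int p_U\,\nu(dy)\le1$, and as distributions
$$(\partial_t-L_x)p_U=(\partial_t-L_y^*)p_U=\delta,\qquad \langle\delta,f\rangle=\int f(0,x,x)\,\nu(dx).$$
The backward equation says that $\int p_U(t,x,y)g(y)\,\nu(dy)$ solves the heat equation with initial value $g\in C_c^\infty(U)$. The forward equation is Itô's formula.

**(F) Stochastic flows** [IW, Ch. V], [Ku, Ch. 4]. Let $\xi'$ solve a stochastic differential equation with smooth, compactly supported coefficients and generator $L'$. For smooth $V\ge0$ and $g\in C_c^\infty(M)$, the function
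$$\mathbb E_x\big[g(\xi'_t)e^{-\int_0^tV(\xi'_s)ds}\big]$$
is smooth on $[0,\infty)\times M$ and solves $\partial_tu=L'u-Vu$. Also, $\xi'$ has a jointly continuous version that is smooth in the starting point and in any parameters entering the coefficients smoothly. For this last assertion the drift may contain bounded measurable controls.

All our rate functions are continuous. By compactness, it therefore suffices to prove each uniform statement as a joint limit $(t,x,y)\to(0^+,x_0,y_0)$ at each admissible pair $(x_0,y_0)$.

## 2. Three lemmas

Extend $p,p_D,q,h$ by zero to $t\le0$.

**Lemma 4 (smoothness across $t=0$).**

1. *$q$ is smooth on $\mathbb R\times D\times D$, and $\partial_tq=L_xq=L_y^*q$.*
2. *$p$ is smooth on $\mathbb R\times\{(x,y):x\ne y\}$.*
3. *If $D$ is relatively compact, then $h$ is smooth on $\mathbb R\times D$, and $\partial_th=Lh$.*

*Proof.* Subtract the equations (K) for $D$ from those for $M$. The terms $\delta$ cancel, so $q$ satisfies both equations in part 1 as a distribution. Thus $q$ is annihilated by $L_x+L_y^*-2\partial_t$. So is $p$ where $x\ne y$. By (H), each agrees almost everywhere with a smooth function. By continuity the agreement holds everywhere for $t\ne0$, and at $t=0$ both sides vanish. This proves parts 1 and 2.

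For part 3, integrate the backward equation for $p_D$ against cutoffs $g_n(y)\uparrow1$. Dominated convergence gives $(\partial_t-L)\int p_D\,\nu(dy)=\delta_0(t)$, so $(\partial_t-L)h=0$. By (H), $h$ agrees almost everywhere with a smooth function $\tilde h$. For $t>0$ and almost every $s\in(0,t)$, the Markov property gives
$$1-h(t,x)=\mathbb E_x\big[1-\tilde h(t-s,\xi_s);\ s<T\big].$$
Letting $s\to0$ shows that $h=\tilde h$. ∎

Fix $\lambda\ge0$. For $\theta\ge1$ put
$$\kappa=\theta+\lambda+1,\qquad \|f\|_\theta^2=\int_0^1e^{-\kappa^2t}\,\|f(t,\cdot)\|_{L^2}^2\,dt.$$
The $L^2$ norm is taken with respect to $\nu$, or to $\nu\otimes\nu$ for functions of two space variables.

**Lemma 5 (from integrals to values).** *Let $f$ be smooth on $\mathbb R\times G$, where $G$ is a neighbourhood of a point $z_0$ in $M$ or $M\times M$. Suppose that, for some $r,C>0$,*
$$\|1_Gf\|_\theta\le C\theta^2e^{-\theta r}\qquad\text{for all }\theta\ge1.$$
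*Then every space-time derivative of $f$, including $f$ itself, satisfies*
$$\limsup_{(t,z)\to(0^+,z_0)}t\log|\partial^\alpha f(t,z)|\le-r^2/2.$$

*Proof.* For small $t$, the choice $\theta=r/t$ gives
$$\|f\|_{L^2([0,t]\times G)}\le e^{\kappa^2t/2}\,\|1_Gf\|_\theta\le C't^{-2}e^{-r^2/2t}.\tag{5}$$
Work in coordinates near $z_0$. Let $n=1+\dim G$, and let $Q$ be the cube $(t,z)+[-\rho,0]^n$. Fix $k>|\alpha|$, and let $P$ be the Taylor polynomial of $f$ at $(t,z)$ of degree $k-1$. Since $f$ is smooth near $(0,z_0)$, we have $|f-P|\le C_k\rho^k$ on $Q$, uniformly for $(t,z)$ near $(0,z_0)$ and small $\rho$.

All norms on polynomials of degree less than $k$ are equivalent. Rescaling $Q$ to the unit cube therefore gives
$$\rho^{|\alpha|}|\partial^\alpha f(t,z)|\le C_k'\,\rho^{-n/2}\|P\|_{L^2(Q)}\le C_k''\big(\rho^{-n/2}\|f\|_{L^2(Q)}+\rho^k\big).$$
Given $\varepsilon>0$, take $\rho=e^{-\varepsilon/t}$ and choose $k$ with $k\varepsilon\ge r^2/2$. For small $t$ we have $Q\subset[0,t]\times G$. By (5), the upper limit is at most $-r^2/2+(|\alpha|+n/2)\varepsilon$. Let $\varepsilon\to0$. ∎

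For a smooth function $\eta:M\to[0,1]$, let $L_\eta$ be the operator (1) with each $X_i$ replaced by $\eta X_i$. Thus $L_1=L$. For a locally $d$-Lipschitz function $\phi$, put
$$\operatorname{lip}\phi(x)=\limsup_{z\to x}\frac{|\phi(z)-\phi(x)|}{d(x,z)}.$$

**Lemma 6 (energy inequality).** *Let $U\subset M$ be open, with $a(\beta,\beta)\le\lambda^2$ on $U$. Let $u$ be smooth on $[0,1]\times U$. Let $\phi\ge0$ be locally $d$-Lipschitz on $U$, and suppose that*
$$\operatorname{lip}\phi\le\theta\phi+\psi$$
*for a measurable $\psi\ge0$. Assume that $\phi u$ has compact support in $[0,1]\times U$. Assume also that, on $\{\phi>0\}$, $u$ solves one of the equations $\partial_tu=L_\eta u$ or $\partial_tu=L_\eta^*u$. Then*
$$\|\phi u\|_\theta\le\|\psi u\|_\theta+\|\phi\,u(0,\cdot)\|_{L^2}.$$

*Proof.* Put $Y_i=\eta X_i$, $Y=(Y_1,\dots,Y_m)$ and $b=(\beta(Y_1),\dots,\beta(Y_m))$, so that $|b|\le\lambda$.

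For a unit vector $c\in\mathbb R^m$, the flow $F_s$ of $c\cdot Y$ satisfies $d(x,F_sx)\le|s|$. The quotients $(\phi^2\circ F_s-\phi^2)/s$ are therefore locally bounded, and their absolute values have upper limit at most $2\phi\operatorname{lip}\phi$ as $s\to0$. They converge to $c\cdot Y(\phi^2)$ as distributions. By Fatou's lemma, this distribution is a function bounded in absolute value by $2\phi\operatorname{lip}\phi$. Using a countable dense set of vectors $c$, we conclude that
$$Y(\phi^2)=2\phi\Gamma\quad\text{with}\quad|\Gamma|\le\theta\phi+\psi\quad\text{a.e.}$$

Let $E(t)=\int\phi^2u^2\,d\nu$. For the equation with $L_\eta$, integrate by parts and complete the square:
$$E'=\int\Big(-\phi^2|Yu|^2-2\phi u\,(\Gamma-\phi b)\cdot Yu\Big)d\nu\le\int|\Gamma-\phi b|^2u^2\,d\nu.$$
For $L_\eta^*$, the integrand has the extra term $4\phi u^2\,b\cdot\Gamma$, which changes $|\Gamma-\phi b|^2$ into $|\Gamma+\phi b|^2$. In both cases $|\Gamma\pm\phi b|\le(\kappa-1)\phi+\psi$. Multiply by $e^{-\kappa^2t}$ and integrate over $[0,1]$ to obtain
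$$\kappa^2\|\phi u\|_\theta^2\le E(0)+\big((\kappa-1)\|\phi u\|_\theta+\|\psi u\|_\theta\big)^2.$$
Take square roots and cancel the finite quantity $(\kappa-1)\|\phi u\|_\theta$. ∎

## 3. Proof of Theorem 1

We may assume $A\ne\emptyset$, since otherwise $h$ and $q$ vanish. Each bound will come from Lemmas 4 and 5, so it holds for all derivatives too.

### Part (a)

Take $\lambda^2=\sup_Da(\beta,\beta)<\infty$. Fix $x_0\in D$ and $0<r<R<d(x_0,A)$. The set $K=\{d(x_0,\cdot)\le R\}$ is closed in $M$ and contained in $D$, so it is compact. Put
$$G=B(x_0,R-r),\qquad \phi=\big(e^{\theta(R-d(x_0,\cdot))}-1\big)_+.$$
Then $\phi$ vanishes outside $K$, and
$$\operatorname{lip}\phi\le\theta\phi+\theta1_K,\qquad e^{\theta r}1_G\le\phi+1_K.$$
Lemma 6 with $\eta=1$ and $\psi=\theta1_K$ gives
$$\|1_Gu\|_\theta\le2\theta e^{-\theta r}\,\|1_Ku\|_\theta\tag{6}$$
for every smooth solution of $\partial_tu=Lu$ or $\partial_tu=L^*u$ on $[0,1]\times D$ with $u(0,\cdot)=0$.

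Take $u=h$, which is bounded by 1. Apply Lemma 5 and let $r\uparrow d(x_0,A)$. This proves (2).

Now choose $r',K',G'$ in the same way for $y_0\in D$. Apply the square of (6) to $q$ in the variable $x$ and integrate over $y\in G'$. Then apply it in the variable $y$ and integrate over $x\in K$. This gives
$$\|1_{G\times G'}q\|_\theta\le2\theta e^{-\theta r}\|1_{K\times G'}q\|_\theta\le4\theta^2e^{-\theta(r+r')}\|1_{K\times K'}q\|_\theta.$$
By Lemma 4, $q$ is bounded on $[0,1]\times K\times K'$, so the last norm is bounded independently of $\theta$. Apply Lemma 5 and let $r\uparrow d(x_0,A)$ and $r'\uparrow d(y_0,A)$. This proves (3).

### Part (b)

Take $\lambda^2=\sup_Ma(\beta,\beta)$. Fix $x_0,y_0\in D$ and a nonnegative $g\in C_c^\infty(D)$. Put
$$\phi_0=e^{\theta d(\cdot,y_0)},\qquad\phi_1=e^{\theta d(\cdot,A,y_0)},\qquad u(t,x)=\int q(t,x,y)g(y)\,\nu(dy).$$
We claim that
$$\|\phi_1u\|_\theta\le6\theta\,\|\phi_0g\|_{L^2}.\tag{7}$$

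The functions $d(\cdot,y_0)$ and $d(\cdot,A,y_0)$ are 1-Lipschitz and agree on $A$. Hence
$$\phi=(\phi_1-2\phi_0)_+$$
vanishes on a neighbourhood of $A$. It satisfies
$$\phi_1\le\phi+2\phi_0,\qquad\operatorname{lip}\phi\le\theta\phi_1+2\theta\phi_0\le\theta\phi+4\theta\phi_0.$$
Choose a smooth $V\ge0$ with $V=1$ on $A$ and $V=0$ on $\{\phi>0\}$.

To avoid boundary terms at infinity, we approximate $u$ by compactly supported functions. Take relatively compact open sets $U_n\uparrow M$ and cutoffs $\eta_n\in C_c^\infty(M;[0,1])$ equal to 1 on $U_n$. Let $\xi^n$ be the diffusion generated by $L_{\eta_n}$, and set
$$v_n(t,x)=\mathbb E_x\big[g(\xi_t^n)\big],\qquad u_n(t,x)=\mathbb E_x\Big[g(\xi_t^n)\Big(1-e^{-n\int_0^tV(\xi_s^n)ds}\Big)\Big].$$
Then $0\le u_n\le v_n$. Both functions vanish for $x\notin\operatorname{supp}\eta_n\cup\operatorname{supp}g$, because $\xi^n$ does not move from such a point. By (F) they are smooth, with initial values $v_n=g$ and $u_n=0$, and
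$$\partial_tv_n=L_{\eta_n}v_n,\qquad\partial_tu_n=L_{\eta_n}u_n+nV(v_n-u_n).$$
The last term vanishes on $\{\phi>0\}$. Two applications of Lemma 6 give
$$\|\phi_0v_n\|_\theta\le\|\phi_0g\|_{L^2},\qquad\|\phi u_n\|_\theta\le4\theta\|\phi_0u_n\|_\theta.$$
Since $\phi_1\le\phi+2\phi_0$ and $u_n\le v_n$, it follows that $\|\phi_1u_n\|_\theta\le(4\theta+2)\|\phi_0g\|_{L^2}$.

The processes $\xi^n$ and $\xi$ have the same law until they leave $U_n$. Hence
$$u_n(t,x)\ge\mathbb E_x\Big[g(\xi_t)\Big(1-e^{-n\int_0^tV(\xi_s)ds}\Big);\ T\le t,\ \xi[0,t]\subset U_n\Big].$$
A continuous path that meets $A$ by time $t>0$ has $\int_0^tV(\xi_s)\,ds>0$. The right side therefore increases to $u(t,x)$, and Fatou's lemma proves (7).

Finally, write $d(x_0,A,y_0)=r+2\varepsilon$ with $r,\varepsilon>0$. Choose $g$ supported in $B(y_0,\varepsilon)$. On $B(x_0,\varepsilon)$ we have $\phi_1\ge e^{\theta(r+\varepsilon)}$, so (7) gives
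$$\|1_{B(x_0,\varepsilon)}u\|_\theta\le6\theta e^{-\theta r}\|g\|_{L^2}.$$
Take $g=1$ on a neighbourhood $G'$ of $y_0$, and let $G$ be a relatively compact neighbourhood of $x_0$ in $D\cap B(x_0,\varepsilon)$. Since $q\ge0$, the Cauchy–Schwarz inequality and the choice $\theta=r/t$ give, for small $t$,
$$\|q\|_{L^1([0,t]\times G\times G')}\le\|u\|_{L^1([0,t]\times G)}\le Ct^{-1}e^{-r^2/2t}.$$
This is (5) with $L^1$ in place of $L^2$. The rest of the proof of Lemma 5 applies with $\rho^{-n}\|\cdot\|_{L^1(Q)}$ in place of $\rho^{-n/2}\|\cdot\|_{L^2(Q)}$, and gives the upper limit $-r^2/2$. Letting $r\uparrow d(x_0,A,y_0)$ proves (4). ∎

## 4. Proof of Theorem 2

All limits in this section are taken as $(t,x,y)\to(0^+,x_0,y_0)$.

### Upper bound

To handle the diagonal, we add a dimension. Apply part 2 of Lemma 4 to the operator $L+\frac12\partial_\tau^2$ on $M\times\mathbb R$. For $\varepsilon>0$, its kernel between the distinct points $(x,0)$ and $(y,\varepsilon)$ is
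$$p(t,x,y)\,(2\pi t)^{-1/2}e^{-\varepsilon^2/2t}.$$
This expression is therefore bounded for $0<t\le1$ and $x,y$ in a compact set. Since $\varepsilon$ is arbitrary,
$$\limsup t\log p(t,x,y)\le0\qquad\text{for all }x_0,y_0\in M.\tag{8}$$

Assume (S). We claim that
$$\limsup t\log p(t,x,y)\le-\tfrac12d(x_0,y_0)^2.\tag{9}$$
For $x_0=y_0$ this is (8). Otherwise let $A=\{z:d(x_0,z)=\frac12d(x_0,y_0)\}$. For $(x,y)$ near $(x_0,y_0)$, every continuous path from $x$ to $y$ meets $A$, so $p=q$. Then (9) follows from (4), because $d(x_0,A,y_0)\ge d(x_0,y_0)$.

Now drop (S). A connected, relatively compact open set $U$, viewed as a manifold, satisfies (S), and its intrinsic distance is at least $d$. Hence
$$\limsup t\log p_U(t,x,y)\le-\tfrac12d(x_0,y_0)^2\qquad\text{for }x_0,y_0\in U.\tag{10}$$
Let $(x_0,y_0)\in\Sigma$ and $\varepsilon>0$. Choose such a set $U$, containing $x_0$ and $y_0$, with
$$d(x_0,U^c)+d(y_0,U^c)\ge d(x_0,y_0)-\varepsilon.$$
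Apply (10) and (3) to the two terms of $p(t,x,y)=p_U(t,x,y)+p(t,x,U^c,y)$. Letting $\varepsilon\to0$ gives (9).

### Lower bound

Fix any $x_0,y_0\in M$ and $R>d(x_0,y_0)$. We show that $\liminf t\log p(t,x,y)\ge-R^2/2$.

*Step 1: a family of controls.* We construct bounded controls $c^v$, affine in $v\in\mathbb R^N$, whose trajectories $\gamma^v$ from $x_0$ satisfy
$$\|c^0\|_{L^2}<R,\qquad\gamma_1^0=y_0,\qquad v\mapsto\gamma_1^v\text{ has rank }N\text{ at }v=0.$$
For small $\tau>0$, there is a constant-speed path from $x_0$ to $y_0$ on $[0,1-\tau]$ with energy less than $R^2$. Use its control on that interval.

As in the usual proof of Chow's theorem [ABB, Ch. 3], there are arbitrarily small $s^*\in\mathbb R^N$, and indices $i_1,\dots,i_N$, for which
$$s\mapsto\Phi_s(y_0),\qquad\Phi_s=e^{s_NX_{i_N}}\circ\dots\circ e^{s_1X_{i_1}},$$
has rank $N$ at $s^*$. Indeed, suppose that the first $j<N$ flows locally parametrize a $j$-dimensional submanifold. Some $X_i$ fails to be tangent to it at some point, since otherwise all brackets would be tangent. Appending the flow of this $X_i$ raises the rank by one.

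On $[1-\tau,1]$, run through the $2N$ flows that make up $\Phi_{s^*}^{-1}\circ\Phi_{s^*+v}$, each in time $\tau/2N$. For $v=0$ this returns to $y_0$ and adds $4N|s^*|^2/\tau$ to the energy. Taking $s^*$ small gives all three properties.

*Step 2: averaging the Cameron–Martin formula.* Write $L=\frac12\sum_{i=1}^mX_i^2+X_0$. Let $U$ be a relatively compact open set containing $\gamma^0$. Multiply $X_0,\dots,X_m$ by a compactly supported cutoff equal to 1 on $U$. For a Brownian motion $W$ in $\mathbb R^m$, let $Z^{\sigma,x,v}$ solve
$$dZ_s=\sum_{i=1}^mX_i(Z_s)\circ\big(\sigma\,dW_s^i+c_i^v(s)\,ds\big)+\sigma^2X_0(Z_s)\,ds,\qquad Z_0=x.$$
Without the control term, this process has the law of $(\xi_{\sigma^2s})$ until it leaves $U$.

Let $Q$ be a closed ball about $0\in\mathbb R^N$ on which $\|c^v\|_{L^2}<R$. Put $H=\max_{v\in Q}|\int_0^1c^v\cdot dW|$, which is finite because $c^v$ is affine in $v$. Let $m_{\sigma,x}$ be the image, under $v\mapsto Z_1^{\sigma,x,v}$, of Lebesgue measure on $\{v\in Q:Z^{\sigma,x,v}[0,1]\subset U\}$.

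For $\sigma>0$, adding the control shifts $W$ by $\sigma^{-1}\int_0^\cdot c^v$. The corresponding Cameron–Martin weight is
$$\exp\Big(-\frac1\sigma\int_0^1c^v\cdot dW-\frac{\|c^v\|_{L^2}^2}{2\sigma^2}\Big)\ge e^{-H/\sigma-R^2/2\sigma^2}.$$
Averaging the Cameron–Martin formula over $v\in Q$ gives, for measurable $f\ge0$,
$$\int p(\sigma^2,x,y)f(y)\,\nu(dy)\ge\frac{e^{-R^2/2\sigma^2}}{|Q|}\,\mathbb E\Big[e^{-H/\sigma}\int f\,dm_{\sigma,x}\Big].\tag{11}$$

By (F) and Step 1, almost surely the map $(\sigma,x,v)\mapsto(\sigma,x,Z_1^{\sigma,x,v})$ is a local diffeomorphism at $(0,x_0,0)$, and the paths with nearby parameters stay in $U$. By change of variables, almost surely there is an integer $k$ such that $m_{\sigma,x}\ge\nu/k$ on $B(y_0,1/k)$ for all $(\sigma,x)$ sufficiently near $(0,x_0)$.

Take any sequence $(\sigma_j,x_j,y_j)\to(0^+,x_0,y_0)$. The events
$$\{H\le k\}\cap\{m_{\sigma_j,x_j}\ge\nu/k\text{ on }B(y_0,1/k)\text{ for all }j\ge k\}$$
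increase with $k$ to an event of probability one. Fix $k$ for which the probability is at least $1/2$. By (11) and the continuity of $p$, for all large $j$,
$$p(\sigma_j^2,x_j,y_j)\ge\frac1{2k|Q|}\exp\Big(-\frac{R^2}{2\sigma_j^2}-\frac k{\sigma_j}\Big).$$
This proves the claim. Letting $R\downarrow d(x_0,y_0)$ completes the proof. ∎

## 5. Proof of Theorem 3

Put $\ell=d(x,y)$ and $\mu_t=\mu_t^{x,y}$. By Section 4,
$$p(t,x,y)\ge e^{-(\ell^2+o(1))/2t}.\tag{12}$$

*Step 1: the bridge stays in a compact set.* Under the first hypothesis, choose a relatively compact open $U\ni x,y$ with $d(x,U^c)+d(y,U^c)>\ell$. Under the second, take $U$ from the definition of strong minimality. In both cases $d(x,U^c,y)>\ell$. By (12), together with (3) or (4) respectively,
$$\mu_t(\omega\text{ leaves }U)=p(t,x,U^c,y)/p(t,x,y)\to0.$$

*Step 2: fixed times.* Fix $s\in(0,1)$ and $\rho>0$. The infimum of the energies of paths $\omega\in\Omega^{x,y}$ with $\omega_s=z$ is the continuous function
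$$J(z)=\frac{d(x,z)^2}s+\frac{d(z,y)^2}{1-s}\ge\ell^2.$$
Suppose that $J(z)=\ell^2$. A minimizing sequence eventually stays in $U$, since $d(x,U^c,y)>\ell$. By the Arzelà–Ascoli theorem and weak compactness of the controls in $L^2$, a subsequence converges to a path of energy $\ell^2$. That path is $\gamma$, so $z=\gamma_s$.

Hence, for some $\delta>0$, we have $J\ge\ell^2+\delta$ on the compact set $F=\{z\in\overline U:d(z,\gamma_s)\ge\rho\}$. Apply (10) in a connected, relatively compact open set containing $\overline U$. This gives
$$\int_Fp_U(st,x,z)\,p_U((1-s)t,z,y)\,\nu(dz)\le e^{-(\ell^2+\delta+o(1))/2t}.$$
Divide by $p(t,x,y)$, and use (12) and Step 1. We obtain $\mu_t(d(\omega_s,\gamma_s)\ge\rho)\to0$.

*Step 3: intermediate times.* Let $\rho$ be small enough that all the balls $B(\gamma_s,3\rho)$ are relatively compact. Choose $n$ with $n\rho^2>\ell^2$. Then $d(\gamma_s,\gamma_{s'})\le\ell|s-s'|^{1/2}<\rho$ whenever $|s-s'|\le1/n$. Put
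$$K_j=\{d(\gamma_{j/n},\cdot)\le\rho\},\qquad D_j=B(\gamma_{j/n},3\rho).$$
By Step 2, the event $E=\{\omega_{j/n}\in K_j\text{ for all }j\}$ has probability tending to 1.

Consider the event that $E$ occurs and $\omega$ leaves $D_j$ during $[j/n,(j+1)/n]$. By the Markov property, its probability is $p(t,x,y)^{-1}$ times an integral, over $K_1\times\dots\times K_{n-1}$, of a product of $n$ kernels.

One factor is $p(t/n,z,D_j^c,z')$ with $z\in K_j$ and $z'\in K_{j+1}$. Both points are at distance at least $\rho$ from $D_j^c$, so (3) bounds this factor by $e^{-(2n\rho^2+o(1))/t}$. By (8), the other factors are at most $e^{o(1)/t}$. Since $2n\rho^2>\ell^2/2$, (12) shows that the probability tends to zero.

Thus, with probability tending to 1, the path $\omega$ stays in $D_j$ during $[j/n,(j+1)/n]$ for every $j$. In that case $\sup_sd(\omega_s,\gamma_s)\le4\rho$. As $\rho$ can be arbitrarily small, $\mu_t\to\delta_\gamma$. ∎
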